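# Sharp boundary behaviour of the toric CR Yamabe energy, and negative CR Yamabe constants on all CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legendre, Scarpa and Tønnesen-Friedman studied the toric CR Yamabe energy along two kinds of paths leaving the space of symplectic potentials. We sharpen both halves of their theorem. A positive lower bound on the energy gives an interior gradient bound for the potential, with optimal dependence on the energy. Along strictly convex rays we find the exact asymptotics. For degenerating Hessians we find the optimal vanishing order forcing the energy to −∞. At points of finite type, corank at most three always forces this, while corank four does not. Finally, with no symmetry assumption, every compact strictly pseudoconvex CR manifold can be deformed locally, with fixed contact structure, to have arbitrarily negative CR Yamabe constant.

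## 1. Introduction

### Setting

Let $(N,\mathcal D,\mathbb T)$ be a compact toric contact manifold of Reeb type and dimension $2n+1$. A Reeb field in $\operatorname{Lie}\mathbb T$ determines a compact simple polytope $P=\{\ell_a\ge0\text{ for all }a\}\subset\mathbb R^n$. Put
$$\varphi_P=\tfrac12\sum_a\ell_a\log\ell_a,\qquad \rho=\min_a\ell_a,\qquad q=2+\tfrac2n,\qquad\gamma=4+\tfrac4n .$$
Invariant CR structures on $\mathcal D$ are described by the convex set $\mathcal S$ of *symplectic potentials*. These are the functions $\varphi\in\varphi_P+C^\infty(P)$ whose restrictions to $P^\circ$ and to the open faces have positive definite Hessian. Write
$$G=\nabla^2\varphi,\qquad H=G^{-1},\qquad S=-H^{ij}_{,ij},\qquad Q_\varphi(u)=\int\big(\gamma H(du,du)+Su^2\big)\,dx .$$
The matrix $H$ is smooth on $P$, and $S$ is the Tanaka–Webster scalar curvature. The *toric CR Yamabe energy* is
$$Y(\varphi)=\inf_{0\ne u\in C^\infty(P)}Q_\varphi(u)/\|u\|_q^2 .$$
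Restricting to $u>0$ gives the same infimum, as one sees from $\sqrt{u^2+\varepsilon^2}$. The ordinary CR Yamabe constant $Y_{CR}$ of [JL] is the corresponding infimum over all functions on $N$. Up to a fixed normalising factor, $Y_{CR}\le Y$.

### Previous results

The main theorem of Legendre, Scarpa and Tønnesen-Friedman [LST] has two parts.

* **(I)** If $\varphi_t=t^k\varphi_\infty+$ lower order terms, with $\varphi_\infty$ smooth and strictly convex, then $\limsup_{t\to\infty}Y(\varphi_t)\le0$.
* **(II)** Suppose the Hessian degenerates at time $T$ at a point $x_0\in P^\circ$, and $\nabla^2\varphi_T(x)(v,v)=O(|x-x_0|^{n-1+\alpha})$ for some $v\neq0$ and $\alpha>0$. Then $Y(\varphi_t)\to-\infty$ as $t\to T$.

They leave open the cases of weakly convex and nonsmooth $\varphi_\infty$. They also suggest that $\sup Y$ can be computed on a $C^0$-bounded set of potentials.

They deduce that every toric contact manifold of Reeb type has a CR structure with $Y_{CR}<0$, and that all three signs occur in the transversally Fano case. This addresses questions of Sung and Takeuchi [ST], who asked in particular whether a manifold with one CR structure must have one with $Y_{CR}<0$.

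On the positive side, Zhang [Zh] and Sha [Sh] proved that projective toric manifolds have invariant Kähler metrics of positive scalar curvature. This gives $Y>0$ on the associated circle bundles. I know of no stronger results on (I), (II) or the negativity question.

### New results

The first result replaces (I) by an estimate valid for every potential. Here $|P|$ and $|\partial P|$ denote Euclidean volume and area.

**Theorem 1.** *Let $\varphi\in\mathcal S$, and let $x\ne y$ satisfy $\rho(x),\rho(y)\ge r>0$. Then*
$$Y(\varphi)\le n(n+2)\Big(|P|+\frac{|\partial P|}{n}\Big)^{\frac1{n+1}}\Big(r^{2n+1}\,|\nabla\varphi(x)-\nabla\varphi(y)|\Big)^{-\frac1{2n+2}}. \tag{1}$$
*Moreover:*

*(a) For each $\delta>0$, the set $\{Y\ge\delta\}$ is precompact in $C^0_{\rm loc}(P^\circ)$ modulo affine functions.*

*(b) If $\varphi_t\in\mathcal S$ and $\varphi_t/t$ converges pointwise on $P^\circ$ to any finite non-affine function, then $Y(\varphi_t)\le Ct^{-1/(2n+2)}$ for large $t$.*

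*(c) For every $n\ge2$, the exponent $1/(2n+2)$ is optimal.*

Part (b) covers the weakly convex and piecewise linear rays left open in [LST]. On strictly convex rays we obtain the exact asymptotics.

**Theorem 2.** *Let $\varphi_t=\varphi_P+t\psi_t$, where $\psi_t,\psi\in C^\infty(P)$, $\psi_t\to\psi$ in $C^4(P)$ as $t\to\infty$, and $\nabla^2\psi>0$ on $P$. Then*
$$\lim_{t\to\infty}t\,Y(\varphi_t)=Y_0(\psi):=\inf_{0\neq u\in C_c^\infty(P^\circ)}Q_\psi(u)/\|u\|_q^2\in\mathbb R .$$
*In particular $Y(\varphi_t)\to0$. If $\psi$ is quadratic, then $Y_0(\psi)>0$.*

So $\sup Y>0$ on every $P$. By Theorem 1(a), every maximising sequence has a subsequence converging locally uniformly modulo affine functions. This is the interior form of the boundedness suggested in [LST].

For the improvement of (II), let $\varphi$ be smooth and convex near $x_0$. Translate $x_0$ to $0$ and subtract the tangent plane. Let $\operatorname{ord}(v)$ be the vanishing order of $t\mapsto\varphi(tv)$ at $0$. We say that $\varphi$ has *finite type* at $x_0$ if $\operatorname{ord}(v)<\infty$ for all $v\neq0$.

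Since $0\le2\varphi(t(v+w))\le\varphi(2tv)+\varphi(2tw)$, the sets $V_m=\{\operatorname{ord}\ge m\}$ form a flag of subspaces. Take an orthonormal basis $e_j$ adapted to this flag. The even numbers $m_j=\operatorname{ord}(e_j)$ form the *type*. The number of $j$ with $m_j>2$ is the corank of $\nabla^2\varphi(x_0)$.

**Theorem 3.** *Let $\varphi_i\in\mathcal S$ converge in $C^2$ near $x_0\in P^\circ$ to a smooth function $\varphi$ whose Hessian at $x_0$ has corank $k\ge1$. Then $Y(\varphi_i)\to-\infty$ in each of the following two cases.*

*(a) Some $v\ne0$ in $\ker\nabla^2\varphi(x_0)$ satisfies $\nabla^2\varphi(x)(v,v)=O(|x-x_0|^{n-1})$. This always holds if $n\le3$.*

*(b) $\varphi$ has finite type at $x_0$ and $\beta:=\sum_{m_j>2}1/m_j<1$. The inequality always holds if $k\le3$, in every dimension.*

*Both thresholds are sharp:*

*(c) Let $m$ be even with $4\le m\le k\le n$. On $P=[0,1]^n$, and on every $P$ if $k=n$, there is a linear path $\varphi_t\in\mathcal S$, $0\le t<1$, such that $\varphi_1$ has an interior point of corank $k$ and type $(m,\dots,m,2,\dots,2)$, while $Y(\varphi_t)$ stays bounded.*

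Taking $k=m$ in (c) gives $\beta=1$. Taking $k=n$ and $m\in\{n-1,n\}$ gives a Hessian vanishing to order $m-2$, the largest even number below $n-1$. Finite vanishing orders of nonnegative smooth functions are even, so (a) is optimal for every $n\ge4$.

Finite type is automatic if $\varphi\in\varphi_P+C^\infty(P)$ is real-analytic on $P^\circ$, because such a function is not affine on any chord through $P^\circ$.

The last result removes all symmetry from the negativity statement of [LST], and answers that question of [ST] in general. It is a CR analogue of Aubin's theorem on negative scalar curvature [Au]. All CR structures here are integrable.

**Theorem 4.** *Let $(N,\mathcal D,J)$ be any closed strictly pseudoconvex CR manifold of dimension $2n+1\ge3$, and let $U\subset N$ be open and nonempty. For each $\lambda\le Y_{CR}(J)$ there is a strictly pseudoconvex CR structure $J'$ on $\mathcal D$, equal to $J$ outside $U$, with $Y_{CR}(J')=\lambda$. It is joined to $J$ by a path of strictly pseudoconvex CR structures on $\mathcal D$ that equal $J$ outside $U$.*

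Thus every contact structure carrying a CR structure with $Y_{CR}>0$ carries CR structures of all three signs.

I do not prove a $C^0$ bound up to $\partial P$. Theorem 3 does not treat degenerations confined to $\partial P$, or points of infinite type not covered by (a).

### Standard facts

Below, $c,C$ denote positive constants. Let $d\sigma$ be the measure on $\partial P$ with $|d\ell_a\wedge d\sigma|=dx$ on the facet $F_a=\{\ell_a=0\}$. For smooth $f>0$ on $P$, Donaldson's integration by parts formula gives [LST, §3]
$$Q_\varphi(f^{-n/2})=2\int_{\partial P}f^{-n}d\sigma+n\int_Pf^{-n-1}\operatorname{tr}(H\nabla^2f)\,dx. \tag{2}$$
Taking $f=1$ shows that $Y$ is bounded above on $\mathcal S$. Hölder's inequality gives $Y\ge-\|\min(S,0)\|_{n+1}$.

For fixed $\varphi\in\mathcal S$, the quantity $\int_P(H(du,du)+u^2)$ is equivalent to the squared $W^{1,2}(N)$ norm of the invariant function $u$. The embedding $W^{1,2}(N)\subset L^q(N)$ is compact, since $q<2+4/(2n-1)$.

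## 2. Proof of Theorem 1

We use the potential itself as a conformal factor. Related conformal factors along geodesic rays appear in [LLS] and [LST, §5].

**Lemma 5.** *Let $\rho(z)\ge r>0$, let $\lambda$ be the tangent plane of $\varphi$ at $z$, and put $f=r+\varphi-\lambda$. Then*
$$Y(\varphi)\le n(n+2)\Big(\int_Pf^{-n-1}dx\Big)^{1/(n+1)}.$$

*Proof.* The function $f$ is convex and continuous on $P$, with $f\ge f(z)=r$. Define $f_\varepsilon$ by replacing each $\ell_a\log\ell_a$ in $f$ by $(\ell_a+\varepsilon)\log(\ell_a+\varepsilon)$. Then $f_\varepsilon\in C^\infty(P)$ and $f_\varepsilon\to f$ uniformly. Also $\nabla^2f_\varepsilon\le G$, so $\operatorname{tr}(H\nabla^2f_\varepsilon)\le n$. Put $V=\int_Pf^{-n-1}$. Applying (2) and letting $\varepsilon\to0$ gives
$$Y(\varphi)\,V^{n/(n+1)}\le2\int_{\partial P}f^{-n}d\sigma+n^2V. \tag{3}$$

Decompose $P$ into cones with vertex $z$ over the facets. At the point $z+s(w-z)$ with $w\in F_a$, we have $dx=\ell_a(z)s^{n-1}ds\,d\sigma(w)$. By convexity,
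$$V\ge\sum_a\ell_a(z)\int_{F_a}\int_0^1\frac{s^{n-1}\,ds}{((1-s)r+sf(w))^{n+1}}\,d\sigma(w)=\sum_a\frac{\ell_a(z)}{nr}\int_{F_a}f^{-n}d\sigma .$$
Hence $\int_{\partial P}f^{-n}d\sigma\le nV$. Insert this in (3). ∎

**Proof of (1).** Write $\nabla\varphi(y)-\nabla\varphi(x)=Re$ with $R>0$ and $|e|=1$, and let $M=\lfloor\sqrt{R/r}\rfloor$. By the intermediate value theorem, the segment $[x,y]$ contains points $z_0,\dots,z_M$ with
$$e\cdot\nabla\varphi(z_j)=e\cdot\nabla\varphi(x)+j\sqrt{Rr}.$$
They satisfy $\rho(z_j)\ge r$. Let $\lambda_j$ be the tangent plane at $z_j$, and let $g=\max_j\lambda_j\le\varphi$. The $M+1$ sets $P\cap\{g=\lambda_j\}$ overlap in null sets. So for some $j$, the convex function $w=g-\lambda_j\ge0$ on $P$ satisfies
$$|\{w=0\}|\le |P|/(M+1)\le|P|\sqrt{r/R}.$$

Almost everywhere on $\{w>0\}$ we have $|\nabla w|\ge\sqrt{Rr}$. For $\tau>0$, the level set $\{w=\tau\}$ lies in the boundary of the convex set $\{w\le\tau\}\subset P$, so its area is at most $|\partial P|$. Since $\varphi-\lambda_j\ge w$, the coarea formula gives
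$$\int_P(r+\varphi-\lambda_j)^{-n-1}\le\frac{|P|\sqrt{r/R}}{r^{n+1}}+\frac{|\partial P|}{\sqrt{Rr}}\int_0^\infty\frac{d\tau}{(r+\tau)^{n+1}}=\frac{|P|+|\partial P|/n}{\sqrt{r^{2n+1}R}} .$$
Lemma 5 at $z_j$ proves (1).

**Proof of (a).** Normalise $\varphi(o)=0$ and $\nabla\varphi(o)=0$ at a fixed $o\in P^\circ$. If $Y(\varphi)\ge\delta$, then (1) gives $|\nabla\varphi|\le C\delta^{-2n-2}\rho^{-2n-1}$. Apply the Arzelà–Ascoli theorem.

**Proof of (b).** The limit is convex and not affine. So there are $x,y\in P^\circ$ such that, for large $t$,
$$ct\le\varphi_t(x)+\varphi_t(y)-2\varphi_t\big(\tfrac{x+y}2\big)\le\tfrac12|x-y|\,|\nabla\varphi_t(x)-\nabla\varphi_t(y)| .$$
Apply (1).

**Proof of (c).** Take $P=[0,1]^n$, which corresponds to a circle bundle over $(\mathbb{CP}^1)^n$. Let $\varphi_t=\varphi_P+tx_1^2/2$ with $t\ge1$. Then
$$H_t=\operatorname{diag}\big(h_t(x_1),h_0(x_2),\dots,h_0(x_n)\big),\qquad h_0(s)=2s(1-s),\qquad h_t=\frac{h_0}{1+th_0}.$$
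Since $h_t$ is concave, $S_t\ge4(n-1)\ge4$.

Let $m=\lceil\sqrt t\,\rceil$. Cut $P$ into the slabs $P_j$ given by $x_1=(j+s)/m$, $0\le s\le1$, for $0\le j<m$. On $P_j$,
$$\frac1{m^2h_t(x_1)}=\frac t{m^2}+\frac1{2(j+s)(m-j-s)}\le\frac1{h_1(s)} .$$
Rescale each slab to $P$ and apply the Sobolev inequality for the fixed potential $\varphi_1$. This yields
$$Q_{\varphi_t}(u)\ge c\,m^{-1+2/q}\sum_j\|u\|^2_{L^q(P_j)}\ge c\,m^{-1/(n+1)}\|u\|_q^2 .$$
Thus $Y(\varphi_t)\ge ct^{-1/(2n+2)}$. ∎

## 3. Proof of Theorem 2

Throughout, $t$ is large. Put
$$\nu_a=\nabla\ell_a,\qquad d_a=\frac1{2\ell_a},\qquad\kappa_a=\frac{d_a}{t+d_a}=\frac1{1+2t\ell_a},$$
so that $G=\sum_ad_a\nu_a\nu_a^{\mathsf T}+t\nabla^2\psi_t$.

**Lemma 6.** *On $P$ we have $S_t\ge ct\sum_a\kappa_a^3-C/t$.*

*Proof.* By continuity it suffices to work at a point $x\in P^\circ$.

*Step 1: bounds on $H$.* Clearly $|H|\le C/t$. Since $P$ is simple, there is $\varepsilon_0>0$, independent of $x$, such that the $\nu_a$ with $a\in A:=\{a:\ell_a(x)<\varepsilon_0\}$ are linearly independent. Choose uniformly bounded vectors $e_a$, $a\in A$, with $\nu_b\cdot e_a=\delta_{ab}$ for $b\in A$. For $b\notin A$ we have $d_b\le C$. Hence, for $a\in A$,
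$$Ge_a=d_a\nu_a+O(t).$$
Applying $H$ gives $d_a|H\nu_a|\le C$, a bound which is trivial for $a\notin A$. For $a\in A$, Cauchy–Schwarz also gives $H(\nu_a,\nu_a)\ge1/G(e_a,e_a)$. Therefore
$$|H\nu_a|\le\frac C{t+d_a}\quad\text{for all }a,\qquad H(\nu_a,\nu_a)\ge\frac c{t+d_a}\quad\text{for }a\in A. \tag{4}$$

*Step 2: the main term.* Differentiating $H=G^{-1}$ twice gives
$$S=H^{ij}H^{kl}\varphi_{ijkl}-|T|_H^2-|\operatorname{tr}_HT|_H^2,\qquad T=\nabla^3\varphi .$$
For $\varphi=\varphi_t$ we have $T=T_0+T_1$, with $T_0=-2\sum d_a^2\nu_a^{\otimes3}$ and $T_1=O(t)$. Similarly $\nabla^4\varphi_t=8\sum d_a^3\nu_a^{\otimes4}+O(t)$.

This last $O(t)$ term and the terms quadratic in $T_1$ contribute $O(1/t)$ to $S_t$. The mixed terms are constant multiples of
$$\sum_ad_a^2\,T_1(H\nu_a,H\nu_a,H\nu_a)\quad\text{and}\quad\sum_ad_a^2\,H(\nu_a,\nu_a)\,(\operatorname{tr}_HT_1)(H\nu_a).$$
Both are $O(\sum\kappa_a^2)$, by (4) and $\operatorname{tr}_HT_1=O(1)$.

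Put $K_{ab}=\sqrt{d_ad_b}\,H(\nu_a,\nu_b)$. The remaining terms add up to
$$S^0=4\sum_{a,b}(\delta_{ab}-K_{ab})\sqrt{d_ad_b}\,\big(K_{aa}K_{bb}+K_{ab}^2\big).$$
Thus $S_t\ge S^0-C\sum\kappa_a^2-C/t$.

*Step 3: positivity.* Let $B$ be the matrix with rows $\sqrt{d_a}\,\nu_a^{\mathsf T}$. Then $K=B(B^{\mathsf T}B+t\nabla^2\psi_t)^{-1}B^{\mathsf T}$, and the Woodbury identity gives
$$I-K=\big(I+B(t\nabla^2\psi_t)^{-1}B^{\mathsf T}\big)^{-1}\ge\operatorname{diag}\Big(\frac t{t+Cd_a}\Big).$$
By the Schur product theorem, the matrix with entries $(\delta_{ab}-K_{ab})K_{ab}^2$ is positive semidefinite. Discarding its contribution and using (4),
$$S^0\ge4\sum_a\frac{t\,d_aK_{aa}^2}{t+Cd_a}\ge ct\sum_{a\in A}\kappa_a^3 .$$
For $a\notin A$ we have $t\kappa_a^3\le C/t^2$. Finally, Young's inequality gives $C\kappa_a^2\le\frac c2t\kappa_a^3+C'/t^2$. The lemma follows. ∎

The sign of $S^0$ reflects the curvature positivity of Kähler quotients used in [Zh]. What we need is the quantitative boundary term, which forces a Dirichlet condition in the limit.

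**Upper bound.** We have $\varphi_t/t\to\psi$ in $C^4_{\rm loc}(P^\circ)$. So $tH_t\to H_\psi$ and $tS_t\to S_\psi$ locally uniformly. Hence $tQ_{\varphi_t}(u)\to Q_\psi(u)$ for $u\in C_c^\infty(P^\circ)$, and $\limsup tY(\varphi_t)\le Y_0(\psi)$. The number $Y_0(\psi)$ is finite because $S_\psi$ is bounded.

**Lower bound.** Take a sequence $t\to\infty$ realising $\liminf tY(\varphi_t)$. Choose $u_t$ with $\|u_t\|_q=1$ and $tQ_{\varphi_t}(u_t)\le tY(\varphi_t)+1/t\le C$. By Lemma 6,
$$\int_PtH_t(du_t,du_t)+t^2\sum_a\int_P\kappa_a^3u_t^2\le C. \tag{5}$$
Since $G_t\le Ct\nabla^2\varphi_P$, we have $tH_t\ge cH_{\varphi_P}$. So $u_t$ is bounded in $W^{1,2}(N)$. After passing to a subsequence, $u_t\to u$ in $L^q(P)$ and weakly in $W^{1,2}_{\rm loc}(P^\circ)$. In particular $\|u\|_q=1$.

Let $\chi_t=\min\{1,(t\rho-1)_+\}$. On the support of $\chi_t$ we have $tH_t\ge cI$. On the support of $\nabla\chi_t$, some $\kappa_a$ is at least $1/5$, so $|\nabla\chi_t|^2\le Ct^2\sum\kappa_a^3$. By (5), $\chi_tu_t$ is bounded in $W^{1,2}_0(P^\circ)$. It converges to $u$ in $L^2$, so $u\in W_0^{1,2}(P^\circ)$. By density, $Q_\psi(u)\ge Y_0(\psi)$.

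Choose $C_0$ with $tS_t+C_0\ge0$. For any open $\Omega\Subset P^\circ$, weak lower semicontinuity gives
$$\liminf tQ_{\varphi_t}(u_t)+C_0\|u\|_2^2\ge\int_\Omega\big(\gamma H_\psi(du,du)+(S_\psi+C_0)u^2\big).$$
Letting $\Omega$ exhaust $P^\circ$, we get $\liminf tY(\varphi_t)\ge Q_\psi(u)\ge Y_0(\psi)$.

If $\psi$ is quadratic, then $S_\psi=0$, and $Y_0(\psi)>0$ by the Sobolev inequality on $W^{1,2}_0(P^\circ)$. ∎

## 4. Proof of Theorem 3

Translate $x_0$ to $0$. In (a) and (b), subtract the tangent plane of $\varphi$ at $0$ from $\varphi$ and from every $\varphi_i$.

### Part (a)

We combine the test function of [LST] with Fatou's lemma. Rotate so that $v$ is the first coordinate vector. Apply (2) to $f=M-\sqrt{x_1^2+\varepsilon^2}$, with $M$ large and fixed, and let $\varepsilon\to0$. This gives
$$Y(\varphi_i)\le C-c\int_{P\cap\{x_1=0\}}H_i^{11}\,dx',$$
with constants independent of $i$. By Cauchy–Schwarz, $H_i^{11}\ge1/\partial_1^2\varphi_i$.

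If $n=1$, the integral is $H^{11}_i(0)\to\infty$. If $n\ge2$, Fatou's lemma bounds its lower limit from below by $c\int_{|x'|<c}|x'|^{1-n}dx'=\infty$.

A smooth nonnegative function vanishing at $0$ is $O(|x|^2)$. So the hypothesis is automatic for $n\le3$. ∎

### Part (b)

Use the adapted coordinates $x=(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$, where $z$ collects the coordinates with $m_j=2$. Put
$$\delta_s=\operatorname{diag}(s^{1/m_j}),\qquad\mu=\sum_j\frac1{m_j}=\beta+\frac{n-k}2 .$$
The next lemma is essentially Schulz's normal form [Sc]. We include a proof.

**Lemma 7.** *As $s\to0$, the functions $s^{-1}\varphi\circ\delta_s$ converge in $C^2_{\rm loc}(\mathbb R^n)$ to a convex polynomial $\Psi$ with $\Psi\circ\delta_s=s\Psi$. It has the form $\Psi=p(y)+a(z)$, with $a$ a positive definite quadratic form. The map $\nabla\Psi$ is proper, and $\det\nabla^2\Psi$ is a nonconstant polynomial in $y$.*

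*Proof.* By convexity, $0\le\varphi(x)\le\frac1n\sum\varphi(nx_je_j)\le C\sum|x_j|^{m_j}$ near $0$. So $s^{-1}\varphi\circ\delta_s$ is locally bounded as $s\to0$. Expand $\varphi$ to order $\max m_j$. The rescaled remainder tends to $0$ in $C^2_{\rm loc}$. Give $x_j$ weight $1/m_j$. Boundedness excludes monomials of weight less than $1$. So the limit exists and is the part $\Psi$ of weight $1$. It is convex and nonnegative.

The zero set of $\Psi$ is convex and contains $0$. Since $\Psi$ is a polynomial, it is a linear subspace. It is $\delta_s$-invariant. If it were nonzero, it would therefore contain some $v\ne0$ in the span of $\{e_j:m_j=m\}$, for some $m$. But such a $v$ has order exactly $m$, so $\Psi(v)=\lim_{t\to0}t^{-m}\varphi(tv)>0$. Hence $\Psi>0$ away from $0$, and by homogeneity $\Psi\ge c\sum|x_j|^{m_j}$.

Being convex and superlinear, $\Psi$ has a proper and surjective gradient. By Sard's theorem, $\det\nabla^2\Psi\not\equiv0$. This determinant vanishes at $0$, so it is nonconstant.

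By weights, $\Psi=a(z)+z\cdot b(y)+p(y)$, with $b$ of weight $1/2$. Convexity in $y$ for every $z$ forces $\nabla^2b=0$. The $y_j$ have weight at most $1/4$, so $b=0$. ∎

Suppose that $Y(\varphi_i)\ge-\Lambda$ along a subsequence, with $\Lambda>0$. We derive a contradiction.

*Step 1: rescaling.* Choose $s_i\to0$ with $\|\varphi_i-\varphi\|_{C^2}=o(s_i)$. Then $\Psi_i:=s_i^{-1}\varphi_i\circ\delta_{s_i}\to\Psi$ in $C^2_{\rm loc}$. Under this change of variables, $Q$ is multiplied by $s_i^{1-\mu}$ and $\|u\|_q^2$ by $s_i^{-\mu n/(n+1)}$. So for $u$ compactly supported in the domain of $\Psi_i$,
$$Q_{\Psi_i}(u)\ge-\varepsilon_i\|u\|_q^2,\qquad\varepsilon_i=\Lambda s_i^{1-\mu/(n+1)}\to0. \tag{6}$$

*Step 2: a test function.* Let $\Phi$ be any smooth function with positive definite Hessian $G=H^{-1}$. Put $W=\det G$, $L=\log W$ and $\mathcal L=\operatorname{div}(H\nabla\,\cdot\,)$. Since $H^{ij}_{,j}=-H^{ij}L_j$, we have $S=\mathcal LL$. So for compactly supported $u$,
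$$Q_\Phi(u)=\int\big(\gamma H(du,du)-2uH(du,dL)\big).$$
Define
$$h(L)=\Big(\frac{e^L}{1+e^L}\Big)^{1/\gamma},\qquad\Theta(L)=\int_{-\infty}^L(h^2-\gamma hh').$$
Then $\gamma h'=h/(1+W)$. It follows that $2hh'-\gamma h'^2\ge\gamma h'^2$ and $0\le\Theta\le\log(1+W)$.

For a compactly supported function $\eta$, expanding and integrating the cross term by parts gives
$$Q_\Phi(\eta\,h(L))=\int\Big(\gamma h^2H(d\eta,d\eta)+\Theta\,\mathcal L(\eta^2)-(2hh'-\gamma h'^2)\,\eta^2H(dL,dL)\Big).$$
Now take $\eta=\chi(\nabla\Phi)$. Then $H(d\eta,d\eta)=G(\nabla\chi,\nabla\chi)$ and $\mathcal L(\eta^2)=\operatorname{tr}(G\nabla^2(\chi^2))$, with the derivatives of $\chi$ evaluated at $\nabla\Phi$. Therefore
$$Q_\Phi(\eta h)+\gamma\int\eta^2H(dh,dh)\le E_\Phi(\chi), \tag{7}$$
where
$$E_\Phi(\chi):=\int\Big(\gamma G(\nabla\chi,\nabla\chi)+\log(1+W)\,\big|\operatorname{tr}(G\nabla^2(\chi^2))\big|\Big)dx .$$
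The quantity $E_\Phi$ does not involve the inverse Hessian, so it passes to degenerate limits.

*Step 3: the limit.* Fix $\chi\in C_c^\infty(\mathbb R^n)$. Choose an open ball containing the compact set $(\nabla\Psi)^{-1}(\operatorname{supp}\chi)$. For large $i$, the restriction of $\chi(\nabla\Psi_i)$ to this ball is compactly supported. Apply (7) to $\Psi_i$ on this ball. The right side converges to $E_\Psi(\chi)$. The test functions are uniformly bounded, so by (6) the first term has nonnegative lower limit.

From now on $G,H,W,h$ refer to $\Psi$. Let $\Omega\Subset\{W>0\}$ be open, with $\chi=1$ near $\nabla\Psi(\overline\Omega)$. On $\Omega$, the functions $h_i$ and matrices $H_i$ converge uniformly to $h$ and $H$. Weak lower semicontinuity gives
$$\gamma\int_\Omega H(dh,dh)\le E_\Psi(\chi). \tag{8}$$

*Step 4: large scales.* Fix $\chi$ equal to $1$ near $0$, and put $\chi_R(\xi)=\chi(R^{-1}\delta_R\xi)$. Homogeneity gives
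$$\chi_R(\nabla\Psi(\delta_Rx))=\chi(\nabla\Psi(x)),\qquad G(\delta_Rx)=R\,\delta_R^{-1}G(x)\delta_R^{-1},\qquad W(\delta_Rx)=R^{n-2\mu}W(x).$$
Changing variables, we find $E_\Psi(\chi_R)\le CR^{\mu-1}\log R$ for $R\ge2$.

By Lemma 7, $H$ and $h$ depend only on $y$, and there is a ball $B\subset\mathbb R^k$ on whose closure $W>0$ and $dW\ne0$. For a small fixed $\varepsilon$ and all large $R$, the set $\Omega=B\times\{|z|<\varepsilon\sqrt R\}$ is admissible in (8) for $\chi_R$. Hence
$$cR^{(n-k)/2}\le CR^{\mu-1}\log R,\qquad\text{that is,}\qquad c\le CR^{\beta-1}\log R .$$
For $\beta<1$ this fails as $R\to\infty$, which is the desired contradiction. Finally $\beta\le k/4$, so $\beta<1$ whenever $k\le3$. ∎

### Part (c)

First let $k=n$, with $P$ arbitrary and $0\in P^\circ$. Let $g$ be $\varphi_P$ minus its tangent plane at $0$, and put $g_0=\min_{\partial P}g>0$. Choose a smooth convex nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,g_0/4]$ and $\vartheta'=1$ on $[g_0/2,\infty)$. Set
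$$\varphi_t=\vartheta\circ g+\frac{|x|^m}m+\varepsilon\frac{|x|^2}2,\qquad\varepsilon=1-t .$$
Near $\partial P$ this is $\varphi_P$ plus a smooth convex function $\omega_t$. So $\varphi_t\in\mathcal S$ for $t<1$. The Hessian of $\varphi_1$ degenerates only at $0$, where the type is $(m,\dots,m)$.

Near $\partial P$ we have $H_t=(I+H_{\varphi_P}\nabla^2\omega_t)^{-1}H_{\varphi_P}$. This is smooth in $(x,t)$ up to $\partial P$ and up to $t=1$, because a product of two positive semidefinite matrices has nonnegative eigenvalues. Hence $S_t$ is uniformly bounded outside any neighbourhood of $0$.

Near $0$ the potential is radial. Put $r=|x|$ and $s=r^{m-2}$. The Hessian has tangential eigenvalue $A=\varepsilon+s$ and radial eigenvalue $B=\varepsilon+(m-1)s$. So $L=(n-1)\log A+\log B$, and
$$S_t=r^{1-n}\,\partial_r\Big(\frac{r^{n-1}\partial_rL}{B}\Big),\qquad\frac{r^{n-1}\partial_rL}B=(m-2)\,r^{n-m}\,\frac sB\Big((n-1)\frac sA+(m-1)\frac sB\Big).$$
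Since $n\ge m$, each factor on the right is nonnegative and nondecreasing in $r$. So $S_t\ge0$ on a fixed neighbourhood of $0$. Thus $S_t\ge-C$ on $P$, and $Y(\varphi_t)$ is bounded.

For $k<n$, carry out this construction on $[0,1]^k$ and add the potential $\varphi_{[0,1]^{n-k}}(z)$. Scalar curvatures add, so again $S_t\ge-C$. ∎

## 5. Proof of Theorem 4

For a contact form $\theta$ with Tanaka–Webster scalar curvature $S_\theta$, the constant $Y_{CR}$ is the infimum of
$$\frac{\int(\gamma|d_bu|^2+S_\theta u^2)\,\theta\wedge d\theta^n}{\big(\int|u|^q\,\theta\wedge d\theta^n\big)^{2/q}}. \tag{9}$$
This quotient is unchanged under $(\theta,u)\mapsto(f^{2/n}\theta,u/f)$ [JL]. So a compactly supported test function on an open subset, computed with any contact form there, bounds $Y_{CR}$ from above.

We use graphs $\operatorname{Im}w=F(z,s)$ in $\mathbb C^n\times\mathbb C$, where $s=\operatorname{Re}w$, and regard them as CR structures on $(z,s)$-space. Two standard facts are needed.

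* The Levi form is a continuous function of the first and second derivatives of $F$. It is a positive multiple of $(F_{j\bar k})$ when all derivatives involving $s$ vanish.
* If $F=\phi(z)$ is strictly plurisubharmonic, there is a contact form $\theta=ds+\alpha$, with $\alpha$ a $1$-form on $\mathbb C^n$, such that $d\alpha$ is a constant multiple of the Kähler form $i\partial\bar\partial\phi$. Then $S_\theta$ is the scalar curvature of the Kähler metric $d\alpha$ (see [ST, §2]).

*Step 1: a Kähler model.* Let $\phi_1\ge0$ be a smooth function on $\mathbb C$ with $\partial_z\partial_{\bar z}\phi_1=e^{|z|^2}$, for instance $\sum_{j\ge0}|z|^{2j+2}/(j!\,(j+1)^2)$. For its Kähler metric,
$$\int(\gamma|dv_1|^2+\mathrm{Scal}\,v_1^2)\,dA=\int_{\mathbb R^2}(\gamma|\nabla v_1|^2-4v_1^2)\,dx\,dy .$$
This is negative for a sufficiently spread out $v_1\in C_c^\infty(\mathbb C)$.

Put $\phi_0=\phi_1(z_1)+|z'|^2$ on $\mathbb C^n$, and $v=v_1(z_1)v_2(z'/R)$ with $v_2\ne0$ a bump function. For large $R$, the metric of $\phi_0$ satisfies
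$$\mathcal E:=\int(\gamma|dv|^2+\mathrm{Scal}\,v^2)\,(d\alpha)^n<0 .$$

Let $\operatorname{supp}v\subset\{|z|<r\}$, and put $\phi_\infty=A(|z|^2-(r+1)^2)$. For large $A$ we have $\phi_0>\phi_\infty+1$ on $\{|z|\le r\}$, and $\phi_\infty>\phi_0+1$ near $\{|z|=r+2\}$. Take a regularised maximum of $\phi_0$ and $\phi_\infty$ on $\{|z|\le r+2\}$, and extend it by $\phi_\infty$. The result $\phi$ is smooth and strictly plurisubharmonic. It equals $\phi_0$ near $\operatorname{supp}v$ and $\phi_\infty$ outside a compact set.

*Step 2: compactly supported deformations of the Heisenberg group.* Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\tau\in[0,1]$, put
$$F_\tau(z,s)=\phi_\infty(z)+\tau\chi(\varepsilon s)\,(\phi-\phi_\infty)(z).$$
The graph of $F_0$ is the Heisenberg group, and $F_\tau=F_0$ outside a compact set. The complex Hessian of $F_\tau$ in $z$ is a convex combination of those of $\phi$ and $\phi_\infty$. For $z\in\operatorname{supp}(\phi-\phi_\infty)$, all derivatives of order at most two are bounded, and those involving $s$ are $O(\varepsilon)$. So for small $\varepsilon$, all these graphs are strictly pseudoconvex.

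On $\{|s|<1/\varepsilon\}$ we have $F_1=\phi$. Take $u=v(z)\zeta(\varepsilon s)$, with $0\ne\zeta\in C_c^\infty(-1,1)$. Its horizontal differential is $\zeta\,dv-\varepsilon\zeta'v\,\alpha$. So (9) equals
$$\frac{\varepsilon^{-1}\big(\mathcal E\int\zeta^2+O(\varepsilon)\big)}{c\,\varepsilon^{-n/(n+1)}},$$
which tends to $-\infty$ as $\varepsilon\to0$. Fix $\varepsilon$ so that this is less than $\lambda$. A Heisenberg dilation moves the deformation and the test function into any prescribed neighbourhood of the origin.

*Step 3: making $N$ flat on a small open set.* We deform $J$ inside $U$ until some open subset is CR isomorphic to a neighbourhood of the origin in the Heisenberg group. Such flattening is used in dimension three in [CCH].

Suppose $n=1$. Darboux's theorem identifies a small ball in $U$ with an open set in the Heisenberg group, as co-oriented contact manifolds. Compatible complex structures on $\mathcal D$ are sections of a bundle whose fibres are hyperbolic planes, and all of them are integrable. Interpolate along fibrewise geodesics, using a cutoff function.

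Suppose $n\ge2$. By Boutet de Monvel's theorem [BdM], a closed strictly pseudoconvex CR manifold of dimension at least five is embeddable, and hence is locally a real hypersurface in $\mathbb C^{n+1}$. In suitable holomorphic coordinates centred at a point of $U$, it is the graph of $|z|^2+E(z,s)$ with $E=O(|(z,s)|^3)$.

Let $\chi_0$ be a cutoff function equal to $1$ near $0$ and supported in the unit ball. Replace $E$ by
$$\big(1-\tau\chi_0((z,s)/\delta)\big)E,\qquad0\le\tau\le1 .$$
On the ball of radius $\delta$ these functions are $O(\delta)$ in $C^2$. So for small $\delta$ the graphs remain strictly pseudoconvex. At $\tau=1$ the graph is the Heisenberg hypersurface near $0$.

*Step 4: conclusion.* Follow the deformation of Step 3 by that of Step 2, inserted in the flat region. After reparametrisation, this is a smooth path of strictly pseudoconvex CR structures $(\mathcal D_\tau,J_\tau)$. It starts at $(\mathcal D,J)$, is constant outside a compact subset of $U$, and ends at a structure with $Y_{CR}<\lambda$.

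Gray's stability theorem gives an isotopy carrying $\mathcal D$ to $\mathcal D_\tau$. Its generating vector field vanishes where the family is constant. Pulling back, we obtain a path of CR structures on $\mathcal D$ that equal $J$ outside $U$. The CR Yamabe constant is continuous along smooth paths [ST, §4]. So it takes the value $\lambda$ somewhere on this path. ∎
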